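\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\dF}{\frac{\delta F}{\delta m}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of ergodicity\\ for the underdamped mean-field Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

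\begin{abstract}
Kazeykina, Ren, Tan and Yang proved that the underdamped mean-field Langevin dynamics with a convex potential function converges to the minimizer of its free energy. We give a short, self-contained proof of this theorem, under weaker assumptions. Girsanov's theorem and Liouville's formula yield the decay of the free energy in a weak form, and one commutator identity then identifies the limit. No density is differentiated, and no time reversal, hypoelliptic regularity, logarithmic Sobolev inequality or invariance principle is needed.
\end{abstract}

\noindent\textbf{MSC 2020 Subject Classification:} 60H10, 60J60, 35Q84.

\noindent\textbf{Key words:} Underdamped mean-field Langevin dynamics, ergodicity, free energy, Girsanov's theorem.

\section{Introduction}

Fix $\gamma>0$, $\sigma\neq0$ and a potential function $F$ on the space $\Pc_2(\R^n)$ of probability measures with a finite second moment. The underdamped mean-field Langevin (MFL) equation, driven by a Brownian motion $W$ in $\R^n$, is
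\begin{equation}\label{eq:MFL}
 dX_t=V_t\,dt,\qquad dV_t=-\big(D_mF(\Lc(X_t),X_t)+\gamma V_t\big)dt+\sigma\,dW_t .
\end{equation}
Here $D_mF$ is the intrinsic derivative of $F$, recalled in Section \ref{sec:pre}. We write $Z_t:=(X_t,V_t)$, $m_t:=\Lc(Z_t)$ and $\theta:=\sigma^2/(2\gamma)$. The associated free energy is
\begin{equation}\label{eq:free}
 \fF(m):=F(m^X)+\frac12\int|v|^2\,m(dx,dv)+\theta H(m),\qquad m\in\Pc_2(\R^{2n}),
\end{equation}
where $m^X$ is the first marginal of $m$ and $H$ is the entropy. The ergodicity theorem of Kazeykina, Ren, Tan and Yang \cite[Theorem 2.11]{KRTY} concerns convex $F$. It states that the minimizer of $\fF$ is the only invariant measure of \eqref{eq:MFL}, and that $m_t$ converges to it in the $1$-Wasserstein distance. Convexity refers to mixtures of measures, and the interaction need not be small.

The use of the free energy for such questions goes back to Bonilla, Carrillo and Soler \cite{BCS} and Duong and Tugaut \cite{DT} for kinetic equations with pair interactions. Hu, Ren, \v Si\v ska and Szpruch \cite{HRSS} applied it to the overdamped MFL equation. The starting point is the formula
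\begin{equation}\label{eq:identity}
 \frac{d}{dt}\fF(m_t)=-\gamma\,\E\big[|V_t+\theta\nabla_v\log m_t(Z_t)|^2\big].
\end{equation}
Two difficulties arise. First, \eqref{eq:identity} has to be justified for a degenerate diffusion. In \cite{KRTY} this takes smoothness of the drift in time, H\"ormander's theorem and F\"ollmer's time reversal \cite{Follmer}. Second, the dissipation sees only the velocity. In \cite{KRTY} the law of the position is recovered with the Gaussian logarithmic Sobolev inequality, the positivity of the densities and LaSalle's invariance principle.

Our aim is to prove the theorem without these tools. For the first difficulty, we compare \eqref{eq:MFL} with the equation in which the friction $-\gamma v$ is replaced by $\gamma v-2\gamma\psi$, where $\psi$ is a test field. Girsanov's theorem gives the cost of this change, and Liouville's formula gives the Jacobian of the new flow. The outcome is a form of \eqref{eq:identity} in which the derivative falls on $\psi$. It shows that the expectation of $(\theta\partial_{v_i}-v_i)\varphi$ is square integrable in time, for each test function $\varphi$. For the second difficulty, we differentiate this expectation once in time. Up to terms that are again square integrable, the result is minus the expectation of $(\theta\partial_{x_i}-(D_mF)_i)\varphi$. Both expectations therefore tend to zero, so every accumulation point of $(m_t)$ is a self-consistent Gibbs measure. Convexity leaves only one such measure.

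The argument needs only two spatial derivatives of $\dF$, and it applies to every initial law in $\Pc_2(\R^{2n})$. We do not reprove the exact identity \eqref{eq:identity}, which turns out to be unnecessary. Nor do we treat the contraction estimate of \cite{KRTY} for small interactions, a separate result with different hypotheses.

\paragraph{Related works}
Chen, Lin, Ren and Wang \cite{CLRW} obtain an exponential rate for convex $F$ by hypocoercivity, and Monmarch\'e and Reygner \cite{MR} obtain local rates when there are several stationary solutions. The result of \cite{CLRW} assumes a uniform logarithmic Sobolev inequality. It does not contain the theorem considered here, see Example \ref{eg:noLSI}.

Several of our ingredients have precedents. A free energy inequality with the Fisher information in dual form was proved by Duong, Lamacz, Peletier and Sharma \cite{DLPS} for the Vlasov--Fokker--Planck equation with a pair interaction. Deriving the second law from an exponential identity on path space is the idea behind the fluctuation relations of Seifert \cite{Seifert} and Chetrite and Gaw\c edzki \cite{CG}. Perturbing the drift in order to obtain entropy bounds is the method of Dechant and Sasa \cite{DS}. The commutator is H\"ormander's bracket \cite{Hormander}, which also drives Villani's hypocoercivity \cite{Villani}. We combine it with Barb\u alat's lemma \cite{Barbalat} to replace the study of limiting trajectories in \cite{BCS,DT,KRTY}. The final convexity step is standard, see \cite{HRSS,CLRW}. No result of these works is used without proof.

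\medskip
Section \ref{sec:main} contains the assumptions and the two theorems, and Section \ref{sec:proofs} contains their proofs.

\section{Ergodicity of the underdamped dynamics}\label{sec:main}

\subsection{Preliminaries}\label{sec:pre}

We write $z=(x,v)\in\R^{2n}$ and denote the $p$-Wasserstein distance by $\cW_p$. The space $\Pc_2$ carries the distance $\cW_2$. A subset of $\Pc_2$ with bounded second moments is relatively compact for $\cW_1$, and its $\cW_1$-closure lies in $\Pc_2$. The letter $C$ denotes a constant that may change from line to line.

As in \cite{KRTY}, $F:\Pc_2(\R^n)\to\R$ is of class $\mathcal C^1$ if there is a continuous function $\dF$ on $\Pc_2(\R^n)\times\R^n$ with $|\dF(\rho,x)|\le C(1+|x|^2)$ and
\begin{equation}\label{eq:C1}
 F(\rho')-F(\rho)=\int_0^1\!\!\int\dF(\rho^u,x)\,(\rho'-\rho)(dx)\,du,\qquad \rho^u:=(1-u)\rho+u\rho' .
\end{equation}
Its intrinsic derivative is $D_mF:=\nabla_x\dF$. We call $F$ convex if $u\mapsto F(\rho^u)$ is convex on $[0,1]$ for all $\rho,\rho'$. By \eqref{eq:C1} and dominated convergence, the derivative of this map at $u=0$ is $\int\dF(\rho,\cdot)\,d(\rho'-\rho)$. A convex $F$ therefore satisfies
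\begin{equation}\label{eq:tangent}
 F(\rho')-F(\rho)\ \ge\ \int\dF(\rho,x)\,(\rho'-\rho)(dx).
\end{equation}

We use the same letter for a measure and its density. For $m\in\Pc_2(\R^{2n})$, set $H(m):=\int m\log m\,dz$ if $m$ has a density, and $H(m):=\infty$ otherwise. The relative entropy $H(m|\mu)$ is nonnegative and vanishes only for $m=\mu$. Taking $\mu$ Gaussian shows that $H$ is well defined in $(-\infty,\infty]$, and that for every $\varepsilon>0$
\begin{equation}\label{eq:Hlower}
 H(m)\ \ge\ -\varepsilon\int|z|^2\,m(dz)-C_\varepsilon .
\end{equation}

A function $a(t,z)$ on $\R_+\times\R^{2n}$, with values in $\R$ or $\R^n$, is called \emph{admissible} if $a$ and $\nabla_za$ are continuous and $\nabla_za$ is bounded on $[0,T]\times\R^{2n}$ for every $T$. Such a function grows at most linearly in $z$, locally uniformly in $t$.

\subsection{Decay of the free energy and convergence to equilibrium}

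\begin{assum}\label{assum}
$\mathrm{(i)}$ $F$ is of class $\mathcal C^1$, and $F(\rho)\ge\lambda\int|x|^2\rho(dx)$ for some $\lambda>0$ and all $\rho$.

\noindent$\mathrm{(ii)}$ The derivatives $D_mF$ and $\nabla_xD_mF$ exist and are continuous, and
\[
 |D_mF(\rho,x)-D_mF(\rho',x')|\le C\big(\cW_1(\rho,\rho')+|x-x'|\big).
\]
\end{assum}

\begin{rem}
These conditions follow from \cite[Assumption 2.6]{KRTY}. There $F(\rho)=F_\circ(\rho)+\int f\,d\rho$, with $F_\circ\ge0$ and $f\ge\lambda|x|^2$ both infinitely differentiable, and the same Lipschitz condition is imposed. That condition forces $f$ to have at most quadratic growth, so $F\in\mathcal C^1$. The remaining requirements of \cite{KRTY} are not needed here: bounds on $D_m^kF$ for $k\ge2$, moments of all orders for $m_0$, and $H(m_0)<\infty$.
\end{rem}

Since the coefficients are Lipschitz, \eqref{eq:MFL} has a unique strong solution for every square integrable $Z_0$ independent of $W$. Its law is determined by $m_0$, and $\E[\sup_{t\le T}|Z_t|^2]<\infty$ for all $T$, see e.g.~\cite[Theorem 1.7]{Carmona}. A measure $m\in\Pc_2(\R^{2n})$ is \emph{invariant} if $m_0=m$ implies $m_t=m$ for all $t$. Note also that Assumption \ref{assum}(i) and \eqref{eq:Hlower} give, for some $c>0$,
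\begin{equation}\label{eq:coercive}
 \fF(m)\ \ge\ c\int|z|^2\,m(dz)-C .
\end{equation}

The following inequality takes the place of \eqref{eq:identity}.

\begin{thm}\label{thm:decay}
Suppose that Assumption \ref{assum} holds and that $m_0\in\Pc_2(\R^{2n})$ has finite entropy. For every $T>0$ and every admissible $\R^n$-valued $\psi$,
\begin{equation}\label{eq:decay}
 \fF(m_T)\ \le\ \fF(m_0)+\gamma\int_0^T\E\Big[\big(2\theta\dv_v\psi-2v\cdot\psi+|\psi|^2\big)(t,Z_t)\Big]dt .
\end{equation}
In particular, $\fF(m_T)\le\fF(m_0)$.
\end{thm}

The formal choice $\psi=v+\theta\nabla_v\log m_t$ would produce the right-hand side of \eqref{eq:identity}. We shall only use compactly supported $\psi$.

\begin{thm}[Ergodicity]\label{thm:ergodic}
Suppose that Assumption \ref{assum} holds and that $F$ is convex. Then $\fF$ has a unique minimizer $\underline m$ in $\Pc_2(\R^{2n})$, and $\underline m$ is the unique invariant measure of \eqref{eq:MFL}. For every $m_0\in\Pc_2(\R^{2n})$,
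\[
 \lim_{t\to\infty}\cW_1(m_t,\underline m)=0 .
\]
\end{thm}

The next example is not used in the proofs. It shows that the hypotheses, even in the form given in \cite{KRTY}, do not imply a logarithmic Sobolev inequality.

\begin{eg}\label{eg:noLSI}
Let $n=1$ and $F(\rho)=\int f\,d\rho$, where $f(x)=x^2(2+\sin u)$ and $u=2\log(1+x^2)$. Then $F$ is linear, $f\ge x^2$ and $f''$ is bounded. We have $f'(x)=2x(2+\sin u+2\cos u+o(1))$ as $x\to\infty$. Since $\sqrt5>2$, there are $c>0$ and $R_k\to\infty$ with $f'\le-cR_k$ on $[R_k,R_k+3]$. For the probability measure $\nu\propto e^{-f/\theta}$ and $g_k(x):=\min\{(x-R_k)^+,1\}$, we get
\[
 \int|g_k'|^2d\nu=\nu([R_k,R_k+1])\le e^{-2cR_k/\theta}\,\nu([R_k+2,R_k+3])\le2e^{-2cR_k/\theta}\,\mathrm{Var}_\nu(g_k).
\]
Thus $\nu$ does not even satisfy a Poincar\'e inequality.
\end{eg}

\section{Proofs}\label{sec:proofs}

Assumption \ref{assum} is in force throughout. We fix a solution of \eqref{eq:MFL} and put $b_t(x):=D_mF(m_t^X,x)$. Since $t\mapsto m_t$ is $\cW_2$-continuous, the drift $\beta(t,z):=-b_t(x)-\gamma v$ of $V$ is admissible.

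\subsection{Entropy of the marginal distributions}

Fix $T>0$ and an admissible $\R^n$-valued $a$, and let
\[
 M:=\exp\Big(\int_0^Ta(t,Z_t)\cdot dW_t-\frac12\int_0^T|a(t,Z_t)|^2dt\Big).
\]
Given $Z_0$, the process $a(t,Z_t)$ is a progressively measurable functional of $W$. By Gronwall's lemma it is bounded by $C(1+|Z_0|+\sup_{s\le t}|W_s|)$ on $[0,T]$. Under this linear growth condition the stochastic exponential is a martingale (Bene\v s' criterion, \cite[Corollary 3.5.16]{KS}), so $\E[M|Z_0]=1$. We may thus apply Girsanov's theorem. Under $\dbQ:=M\cdot\dbP$, the variable $Z_0$ still has law $m_0$, the process $W^a_t:=W_t-\int_0^ta(s,Z_s)ds$ is a Brownian motion on $[0,T]$ independent of $Z_0$, and
\begin{equation}\label{eq:Q}
 dX_t=V_t\,dt,\qquad dV_t=(\beta+\sigma a)(t,Z_t)\,dt+\sigma\,dW^a_t .
\end{equation}
For a random variable $Y>0$ we have $\log Y\le MY-1-\log M$. Taking expectations under $\dbP$,
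\begin{equation}\label{eq:Jensen}
 \E^{\dbQ}[Y]\le1\quad\Longrightarrow\quad\E[\log Y]\le\frac12\int_0^T\E\big[|a(t,Z_t)|^2\big]dt<\infty .
\end{equation}

\begin{lem}\label{lem:entropy}
$\mathrm{(i)}$ For every $m_0\in\Pc_2(\R^{2n})$ and $T>0$, we have $H(m_T)<\infty$.

\noindent$\mathrm{(ii)}$ If $H(m_0)<\infty$, then for every admissible $\R^n$-valued $a$,
\begin{equation}\label{eq:entropy}
 H(m_T)-H(m_0)\ \le\ \int_0^T\E\Big[\Big(n\gamma-\sigma\dv_va+\frac12|a|^2\Big)(t,Z_t)\Big]dt .
\end{equation}
\end{lem}

\begin{proof}
$\mathrm{(i)}$ Take $a=-\beta/\sigma$. Then
\[
 Z_T=(X_0+TV_0,\,V_0)+\sigma\Big(\int_0^TW^a_t\,dt,\ W^a_T\Big).
\]
Under $\dbQ$, the second term is a nondegenerate Gaussian vector independent of the first. So the $\dbQ$-law of $Z_T$ has a density bounded by some constant $K$. As $\dbP$ and $\dbQ$ are equivalent, $m_T$ has a density too. The variable $Y:=m_T(Z_T)/K$ is a.s.\ positive, and $\E^{\dbQ}[Y]\le\int m_T\,dz=1$. By \eqref{eq:Jensen}, $H(m_T)=\log K+\E[\log Y]<\infty$.

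\medskip
\noindent$\mathrm{(ii)}$ Replace $W^a$ in \eqref{eq:Q} by a fixed continuous path $w$ with $w_0=0$. In the unknown $(X,V-\sigma w)$, this is an ordinary differential equation whose vector field is $C^1$ and globally Lipschitz in space. The divergence of this field, written in the original variables, is $\sigma\dv_va-n\gamma$. Hence the map $\Phi^w$ sending the initial value to the value at time $T$ is a $C^1$-diffeomorphism of $\R^{2n}$. We have $Z_T=\Phi^{W^a}(Z_0)$, and Liouville's formula gives
\[
 J:=\det\nabla\Phi^{W^a}(Z_0)=\exp\int_0^T\big(\sigma\dv_va(t,Z_t)-n\gamma\big)dt .
\]
Let $Y:=m_T(Z_T)\,J/m_0(Z_0)$. Under $\dbQ$, the variable $Z_0$ has density $m_0$ and is independent of $W^a$. Integrating over $Z_0$ first and changing variables, we find
\[
 \E^{\dbQ}[Y]\ \le\ \E^{\dbQ}\Big[\int m_T\big(\Phi^{W^a}(z)\big)\det\nabla\Phi^{W^a}(z)\,dz\Big]=1 .
\]
Since $\E[\log Y]=H(m_T)-H(m_0)+\E[\log J]$, with all terms finite, \eqref{eq:Jensen} gives \eqref{eq:entropy}.
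\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}

For $0\le s<t\le T$, apply \eqref{eq:C1} with $\rho=m_s^X$ and $\rho'=m_t^X$. Since $dX_r=V_r\,dr$,
\[
 F(m_t^X)-F(m_s^X)=\int_0^1\!\!\int_s^t\E\big[D_mF(\rho^u,X_r)\cdot V_r\big]dr\,du
 =\int_s^t\E\big[b_r(X_r)\cdot V_r\big]dr+O\big((t-s)^2\big).
\]
The last step uses $\cW_1(\rho^u,m_r^X)\le\int_s^t\E|V_\tau|\,d\tau=O(t-s)$. Summing over finer and finer partitions of $[0,T]$ gives $F(m_T^X)-F(m_0^X)=\int_0^T\E[b_t(X_t)\cdot V_t]dt$. Adding It\^o's formula for $|V|^2/2$, we obtain the energy balance
\begin{equation}\label{eq:energy}
 F(m_T^X)+\frac12\E|V_T|^2=F(m_0^X)+\frac12\E|V_0|^2+\gamma\int_0^T\big(n\theta-\E|V_t|^2\big)dt .
\end{equation}
Now choose $a=\frac{2\gamma}{\sigma}(v-\psi)$. Then
\[
 \theta\Big(n\gamma-\sigma\dv_va+\frac12|a|^2\Big)=\gamma\big(-n\theta+2\theta\dv_v\psi+|v-\psi|^2\big),
\]
so \eqref{eq:decay} is the sum of \eqref{eq:energy} and $\theta$ times \eqref{eq:entropy}. The last assertion is the case $\psi=0$. \qed

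\subsection{Proof of Theorem \ref{thm:ergodic}}

We first describe the accumulation points of $(m_t)$. This part does not use convexity.

\begin{prop}\label{prop:limit}
For every $m_0\in\Pc_2(\R^{2n})$, the second moments of $(m_t)_{t\ge0}$ are bounded. If $t_k\to\infty$ and $\cW_1(m_{t_k},\mu)\to0$, then $\mu$ is a constant multiple of $e^{-U/\theta}dz$, where
\[
 U(x,v):=\dF(\mu^X,x)+\frac12|v|^2 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:entropy}(i), we may restart the equation at time $1$ and assume $H(m_0)<\infty$. Theorem \ref{thm:decay} and \eqref{eq:coercive} then give $\sup_t\E|Z_t|^2<\infty$. Consequently $|b_t(x)|\le C(1+|x|)$ uniformly in $t$, and \eqref{eq:MFL} yields
\begin{equation}\label{eq:holder}
 \cW_1(m_s,m_t)\le\E|Z_t-Z_s|\le C\sqrt{t-s},\qquad 0\le t-s\le1 .
\end{equation}
Fix $i\in\{1,\dots,n\}$ and define
\[
 A\varphi:=\theta\,\partial_{v_i}\varphi-v_i\varphi,\qquad B_t\varphi:=\theta\,\partial_{x_i}\varphi-b_{t,i}(x)\,\varphi .
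\]

\medskip
\noindent\textbf{Step 1.} Let $g$ be real-valued and admissible, with $|g|\le K$ on $\R_+\times\R^{2n}$ for some $K>0$. We claim that $\alpha(t):=\E[Ag(t,Z_t)]$ belongs to $L^2(\R_+)$.

The function $\alpha$ is continuous by dominated convergence. So $\psi:=-K^{-2}\alpha(t)\,g(t,z)\,e_i$ is admissible, where $e_i$ is the $i$-th unit vector. For this $\psi$, the expectation in \eqref{eq:decay} is at most $-2K^{-2}\alpha^2+K^{-2}\alpha^2$. Letting $T\to\infty$,
\[
 \gamma\int_0^\infty\alpha(t)^2dt\ \le\ K^2\big(\fF(m_0)-\inf\fF\big)<\infty .
\]

\medskip
\noindent\textbf{Step 2.} Let $\varphi\in C_c^\infty(\R^{2n})$. We show that
\[
 p(t):=\int A\varphi\,dm_t\qquad\text{and}\qquad q(t):=\int B_t\varphi\,dm_t
\]
both tend to $0$ as $t\to\infty$. The generator $L_t:=v\cdot\nabla_x-(b_t+\gamma v)\cdot\nabla_v+\gamma\theta\Delta_v$ satisfies
\begin{align*}
 L_t\,\partial_{v_i}\varphi&=\partial_{v_i}L_t\varphi-\partial_{x_i}\varphi+\gamma\,\partial_{v_i}\varphi,\\
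 L_t(v_i\varphi)&=v_iL_t\varphi-(b_{t,i}+\gamma v_i)\varphi+2\gamma\theta\,\partial_{v_i}\varphi .
\end{align*}
Subtracting the second line from $\theta$ times the first gives the commutator identity
\[
 L_tA\varphi=A(L_t\varphi-\gamma\varphi)-B_t\varphi .
\]
By It\^o's formula, $p'=r-q$, where $r(t):=\int A(L_t\varphi-\gamma\varphi)\,dm_t$. The functions $\varphi$ and $L_t\varphi-\gamma\varphi$ are admissible, and bounded uniformly in $t$. Step 1 therefore gives $p,r\in L^2(\R_+)$.

Next, $A\varphi$ and $B_t\varphi$ are Lipschitz in $z$ uniformly in $t$, and $\|B_t\varphi-B_s\varphi\|_\infty\le C\,\cW_1(m_s,m_t)$. With \eqref{eq:holder}, this shows that $p$ and $q$ are $\frac12$-H\"older on intervals of length one, with a uniform constant. For $\delta\in(0,1]$ it follows that
\begin{align*}
 |p(t)|&\le C\sqrt\delta+\frac1\delta\Big|\int_t^{t+\delta}p(s)\,ds\Big|,\\
 |q(t)|&\le C\sqrt\delta+\frac1\delta\Big|\int_t^{t+\delta}q(s)\,ds\Big|
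 =C\sqrt\delta+\frac1\delta\Big|p(t)-p(t+\delta)+\int_t^{t+\delta}r(s)\,ds\Big| .
\end{align*}
Let $t\to\infty$ and then $\delta\to0$. The first line gives $p(t)\to0$, because $p\in L^2$. The second then gives $q(t)\to0$, because $r\in L^2$.

\medskip
\noindent\textbf{Step 3.} We have $\mu\in\Pc_2(\R^{2n})$, and $b_{t_k}\to D_mF(\mu^X,\cdot)$ uniformly by Assumption \ref{assum}(ii). Passing to the limit in $p(t_k)$ and $q(t_k)$, for each $i$, we get
\[
 \int\big(\theta\nabla_z\varphi-\varphi\nabla_zU\big)\,d\mu=0,\qquad\varphi\in C_c^\infty(\R^{2n}).
\]
By approximation this holds for $\varphi\in C_c^1(\R^{2n})$. The choice $\varphi=e^{U/\theta}\chi$, with $\chi\in C_c^\infty(\R^{2n})$, gives $\int\nabla_z\chi\;e^{U/\theta}d\mu=0$. So the measure $e^{U/\theta}\mu$ has zero distributional gradient, and it is a constant multiple of Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
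Let $m_0\in\Pc_2(\R^{2n})$. By Proposition \ref{prop:limit}, the family $(m_t)_{t\ge0}$ is relatively compact for $\cW_1$. Any accumulation point $\mu$ as $t\to\infty$ satisfies $U=-\theta\log\mu+\mathrm{const}$, with $U$ as in that proposition. Since $U$ has at most quadratic growth, $H(\mu)$ is finite. By \eqref{eq:tangent}, for every $m\in\Pc_2(\R^{2n})$,
\[
 \fF(m)-\fF(\mu)\ \ge\ \int U\,d(m-\mu)+\theta\big(H(m)-H(\mu)\big)=\theta H(m|\mu).
\]
Hence $\fF$ has exactly one minimizer $\underline m$, and $\mu=\underline m$. As this holds for every accumulation point, $\cW_1(m_t,\underline m)\to0$.

If $m_0=\underline m$, then $\fF(m_t)\le\fF(\underline m)$ by Theorem \ref{thm:decay}, so $m_t=\underline m$ for all $t$. Thus $\underline m$ is invariant. Finally, if $m_0$ is any invariant measure, the constant flow $m_t=m_0$ converges to $\underline m$, so $m_0=\underline m$.
\end{proof}

\end{document}
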